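\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Deterministic rounding and the volume]{Improving on the John ellipsoid \\ is equivalent to derandomizing \\ the volume of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The John ellipsoid of a polytope $P\subset\R^n$ can be approximated deterministically, but it may have to be inflated almost $n$ times to reach the center of mass or to cover half of the volume. With random sampling one finds an inscribed ellipsoid for which a factor $O(\sqrt n)$ suffices. We determine what it would take to close this gap. For every fixed $0<\delta\le 1/2$, a deterministic polynomial time algorithm can achieve the factor $O(n^{1-\delta})$ if and only if there is a deterministic fully polynomial approximation scheme for the volume of all polytopes given by inequalities. In that case the optimal order $\sqrt n$ can be achieved as well. The reduction uses only the center of the ellipsoid, and only for polytopes with at most $3n$ facets.
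\end{abstract}

\section{Introduction}

Let $P\subset\R^n$ be a polytope given by rational linear inequalities. Algorithms that sample from $P$ or estimate its volume usually begin by mapping a well chosen inscribed ellipsoid to the unit ball. We call an ellipsoid $\mathcal E\subset P$ an \emph{$R$-rounding} of $P$ if its dilation by $R$ about its center contains at least half of the volume of $P$. There are two classical choices:
\begin{enumerate}
\item The John ellipsoid is an $n$-rounding \cite{John}. It can be approximated in deterministic polynomial time \cite{KT}.
\item The inertia ellipsoid is a $\sqrt{2n}$-rounding, and the cube shows that this order is optimal. The known polynomial time constructions use random sampling; see \cite{LPST} for recent bounds.
\end{enumerate}
S.~Vempala asked whether the John ellipsoid is in fact an $O(\sqrt n)$-rounding, as it is for symmetric bodies. H.~Huang \cite{Huang} proved that it is not. Some convex bodies require the factor $(1-o(1))n$, and some polytopes with $O(n^2)$ facets require $cn/\log n$. This disposes of one ellipsoid, and leaves open the problem that motivated the question.

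\begin{question}\label{q1}
Can a deterministic polynomial time algorithm find an $O(\sqrt n)$-rounding of every polytope, or at least an $O(n^{1-\delta})$-rounding for some $\delta>0$?
\end{question}

As in \cite{Huang}, there is a version for the center of mass $x_P$. We call $z\in P$ an \emph{$R$-center} of $P$ if
$$
s(x_P)\le R\,s(z)\quad\text{for every affine function $s$ that is non-negative on $P$.}
$$
The center of an $R$-rounding is a $2(R+1)$-center (Lemma \ref{lem:center}). In particular, an $O(n)$-center is easy to find.

The second question is older and looks much harder. Dyer, Frieze and Kannan \cite{DFK} approximated the volume of a convex body in randomized polynomial time. Randomness is necessary for bodies given by an oracle \cite{BF}, but that lower bound says nothing about explicit polytopes.

\begin{question}\label{q2}
Can the volume of every polytope be computed within a factor $1\pm\eps$ by a deterministic algorithm, in time polynomial in the input length and in $1/\eps$?
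\end{question}

Our main result is that these are the same question. We write $\Sigma_P$ for the covariance matrix of the uniform measure on $P$.

\begin{theorem}\label{main}
Fix $0<\delta\le1/2$. If one of the following tasks can be performed in deterministic polynomial time, then all of them can. (The time may depend polynomially on $1/\eps$.)
\begin{enumerate}
\item Find an $O(n^{1-\delta})$-center of a polytope in $\R^n$ given by at most $3n$ inequalities.
\item Find an $O(n^{1-\delta})$-rounding of any polytope.
\item Find a $2\sqrt n$-rounding of any polytope.
\item For any polytope, find $\hat x$ and $\hat\Sigma$ with $|\Sigma_P^{-1/2}(\hat x-x_P)|\le\eps$ and $(1-\eps)\Sigma_P\preceq\hat\Sigma\preceq(1+\eps)\Sigma_P$.
\item Compute the volume of any polytope within a factor $1\pm\eps$.
\end{enumerate}
\end{theorem}

Thus the best exponent of deterministic polynomial time rounding is either $1/2$ or $1$. Any polynomial improvement over the John ellipsoid, by any method, would derandomize the volume. It would, for example, give a deterministic approximation scheme for the number of linear extensions of a partial order, which is $n!$ times the volume of its order polytope \cite{Stanley}.

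\medskip
\noindent Remark: We do not decide which of the two exponents is the true one. All five tasks are easy if $\mathrm P=\mathrm{NP}$, because the algorithm of \cite{DFK} can then be derandomized. So an unconditional negative answer to Question \ref{q1} would prove $\mathrm P\ne\mathrm{NP}$.

\medskip
The proof shows that even a saving of a large power of $\log n$ has consequences.

\begin{cor}\label{maincor}
There is a universal constant $C_1$ such that the following holds for each fixed $a\ge C_1$. Suppose that an $O(n/\log^a n)$-center can be found in deterministic polynomial time. Then the volume of a polytope given by $m$ inequalities can be computed deterministically within a factor $1\pm\eps$, in time $\exp(O((m/\eps)^{C_1/a}))$ times a polynomial in the input length.
\end{cor}

Deterministic approximation schemes are known for special families of polytopes; see \cite{GN,Gunluk,Barvinok} and the references there. The earlier work closest to Theorem \ref{main} is that of Rademacher \cite{Rad}, who derived hardness results for the center of mass from those for the volume. His results concern the exact center of mass, or an approximation within a small fraction of a standard deviation. An $n^{1-\delta}$-center is far weaker. It cannot even be expected to decide between two guesses for $x_P$, since the midpoint of the guesses is a $2$-center whichever of them is correct. What we extract from it is only a list of polynomially many guesses, and most of the proof consists of turning such lists into a single answer.

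Several ideas in the proof have antecedents. The power of short lists is a theme of enumerative counting and membership comparability \cite{CH,Siv}, and of derandomization by hitting sets \cite{ACR}. Those arguments rely on exact arithmetic or on closure under Boolean operations, which we do not have here. We use instead a discrete form of the Bou\'e--Dupuis formula and its optimal F\"ollmer drift \cite{BD,Lehec}. Encoding an evolution as the optimizer of an exponentially weighted functional is in the spirit of \cite{MO}. The shifted grids are in the spirit of \cite{SZ}.

Section 2 collects notation and background. Section 3 contains the reduction from volumes to centers. In Section 4 we relate the five tasks to each other and deduce Theorem \ref{main} and Corollary \ref{maincor}.

\section{Notations and Preliminaries}

We write $|\cdot|$ for the Euclidean norm, $B_2^n$ for its unit ball, and $g$ for a standard Gaussian vector in $\R^n$. Polytopes are bounded, have non-empty interior, and are given by rational inequalities. An ellipsoid is given by its center and a rational positive definite matrix. Exponents written as $O(1)$ are universal constants.

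\subsection{Convex bodies and log-concave measures}

We use the following standard facts.

By \cite[Theorem 4.1]{KLS}, every convex body $P\subset\R^n$ satisfies
\begin{equation}\label{eq:kls}
\Sigma_P^{1/2}B_2^n\subset P-x_P\subset(n+1)\Sigma_P^{1/2}B_2^n .
\end{equation}

If $V$ is convex, then the probability measure proportional to $e^{-V(x)-|x-z|^2/2\tau}$ has covariance at most $\tau I_n$ \cite{BL}. The fourth moment of a linear functional under a log-concave measure is at most a universal constant times the square of its second moment \cite[Chapter 2]{BGVV}.

Given a polytope, one can compute in deterministic polynomial time a rational affine map after which
\begin{equation}\label{eq:normal}
B_2^n\subset P\subset\rho B_2^n,\qquad \rho=O(n^{3/2});
\end{equation}
see \cite[Section 4.6]{GLS}. We assume \eqref{eq:normal} for the polytope whose volume or moments we seek. Then $P=\{x:\langle a_j,x\rangle\le1,\ j\le m\}$ with $|a_j|\le 1$ and $m>n$.

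\subsection{A smoothed potential}

For an integer $\Lambda\ge2(n+2)$ and for $\tau>0$, put
$$
V(x)=\Lambda\max\{0,\ \max_j\langle a_j,x\rangle-1\},\qquad
F(\tau,z)=\log\E\, e^{-V(z+\sqrt\tau g)} .
$$
The function $V$ is convex, non-negative and $\Lambda$-Lipschitz. The symbol $\nabla$ refers to the variable $z$.

\begin{lemma}\label{lem:F}
The following hold.
\begin{enumerate}
\item $\big|\log\vol(P)-\frac n2\log(2\pi\tau)-F(\tau,0)\big|\le 2n/\Lambda+\rho^2/\tau$.
\item $-\Lambda\sqrt{n\tau}\le F(\tau,z)+V(z)\le\Lambda^2\tau/2$.
\item $|\nabla F|\le\Lambda$ and $-\tau^{-1}I_n\preceq\nabla^2F\preceq0$. The partial derivatives of order $j=3,4$ in $z$ are $O(\tau^{-j/2})$.
\item $\partial_\tau F=\frac12(\Tr\nabla^2F+|\nabla F|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\{V\le t\}=(1+t/\Lambda)P$, we have
$$
\int e^{-V}=\vol(P)\int_0^\infty e^{-t}(1+t/\Lambda)^n\,dt .
$$
The last integral lies between $1$ and $(1-n/\Lambda)^{-1}\le e^{2n/\Lambda}$. In the same way,
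$$
\int|x|^2e^{-V}\le\rho^2\vol(P)\big(1-(n+2)/\Lambda\big)^{-1}\le2\rho^2\int e^{-V}.
$$
By Jensen's inequality, $\int e^{-V-|x|^2/2\tau}$ lies between $e^{-\rho^2/\tau}\int e^{-V}$ and $\int e^{-V}$. This gives (1).

The lower bound in (2) is Jensen's inequality again. For the upper bound, replace $V$ by a supporting affine function at $z$.

The function $F(\tau,\cdot)$ inherits the Lipschitz constant of $V$. The $j$-th derivative of $F(\tau,z)+|z|^2/2\tau$ is $\tau^{-j}$ times the $j$-th cumulant of the probability measure proportional to $e^{-V(x)-|x-z|^2/2\tau}$. So the rest of (3) follows from the covariance and moment bounds above. Finally, (4) is the heat equation for $e^F$.
\end{proof}

\subsection{Balancing vectors}

The next lemma is a form of Spencer's greedy argument \cite{Spencer}.

\begin{lemma}\label{lem:balance}
Let $v_1,\dots,v_\ell\in[-b,b]^L$ be rational vectors, let $0<\theta\le b$ be rational numbers, and suppose $L\ge4b^2\theta^{-2}\log(2\ell)$. In deterministic polynomial time one can find $\sigma\in\{\pm1\}^L$ with $|\langle\sigma,v_j\rangle|\le\theta L$ for all $j$.
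\end{lemma}

\begin{proof}
Let $\lambda=\theta/2b^2$. Choose the signs one at a time so that
$$
\sum_{j=1}^{\ell}\sum_{\pm}\prod_{i\le i_0}(1\pm\lambda\sigma_iv_{j,i})
$$
does not increase with $i_0$. This is possible because the average over the next sign is the present value. At the end each product is at most $2\ell$. Since $\log(1+x)\ge x-x^2$ for $|x|\le1/2$, we get $|\langle\sigma,v_j\rangle|\le\lambda b^2L+\lambda^{-1}\log(2\ell)\le\theta L$.
\end{proof}

\section{Proof of the main theorem}

The substance of Theorem \ref{main} is the implication from (1) to (5). We prove it in the following quantitative form.

\begin{theorem}\label{thm:reduction}
There is a universal constant $C_0\in\mathbb N$ with the following property. Let $P$ be a polytope given by $m$ inequalities, let $0<\eps<1/2$, and let $k\ge3$ be an integer. Put
$$
M_0=\lceil m\eps^{-1}\log k\rceil,\qquad Q=M_0^{C_0},\qquad R=k/Q,
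$$
and assume $R\ge1$. Suppose that an oracle returns an $R$-center of any polytope that has dimension $N\le kQ$ and is given by at most $3N$ inequalities. Then a deterministic algorithm computes $\vol(P)$ within a factor $1\pm\eps$. Its running time and the lengths of its queries are polynomial in $k$ and the input length, apart from the cost of reading the answers and comparing their coordinates with $1/(4R)$.
\end{theorem}

A simple example shows how the oracle will be used. Suppose that a polytope $K$ projects onto the simplex
$$
\Delta=\Big\{y\in\R^\ell:\ y_j\ge0,\ \sum_j y_j=1\Big\},
$$
and that half of the volume of $K$ lies above the set $\{y_*>1/2\}$, for an index $*$ unknown to us. The center of mass then has $y_*\ge1/4$, so an $R$-center has $y_*\ge1/(4R)$. At most $4R$ indices pass this test. If $\ell$ is much larger than $R$, we have ruled out most of the indices.

The proof has three parts.
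\begin{enumerate}
\item We construct such polytopes $K$ with dimension \emph{linear} in $k$. They allow us to list at most $k$ guesses for the maximizer of any concave function built from $F$ in a certain way.
\item We show that the whole trajectory of a particle driven by given noise and by the drift $\nabla F$ can be read from one such maximizer.
\item We choose the noise to be balanced for all guesses at once. Every path through the lists then gives a lower bound on the volume, and the correct path gives a sharp one.
\end{enumerate}

\subsection{Construction of $K$}

Let $M\ge2$ be an integer. We call $G:\R^D\to\R$ \emph{admissible of size $M$} if it is given as
$$
G(u)=\sum_{i=1}^{\nu}F(\tau_i,c_i+\Pi_iu)-q(u),
$$
where the data are rational and satisfy the following conditions:
\begin{itemize}
\item each $\Pi_i$ selects $n$ of the coordinates of $u$;
\item $q$ is a quadratic form with $|u|^2\le q(u)\le M|u|^2$;
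\item the numbers $m,\Lambda,D,\nu,\tau_i,1/\tau_i,|c_i|$ are at most $M$.
\end{itemize}
Terms of the sum may be repeated. By Lemma \ref{lem:F}(3), the function $G(u)+|u|^2$ is concave. Hence $G$ has a unique maximizer $u^*$, and
\begin{equation}\label{eq:strong}
G(u)\le G(u^*)-|u-u^*|^2 .
\end{equation}
At the maximizer, $2|u^*|^2\le\langle\nabla q(u^*),u^*\rangle\le\nu\Lambda|u^*|$, so $|u^*|\le M^2$. We put
$$
U=[-2M^2,2M^2]^D,\qquad \mu=1/(2M^3).
$$

\begin{lemma}\label{lem:select}
There is a universal constant $C_2$ with the following property. Let $G$ be admissible of size $M$, where $M^{C_2}\le Q$. Let $w_1,\dots,w_\ell\in U$ be rational points, $2\le\ell\le k$. With one oracle call we can compute a set of at most $4R$ indices, which contains the index $*$ whenever
\begin{equation}\label{eq:margin}
|u^*-w_j|^2\ge|u^*-w_*|^2+\mu\qquad\text{for all }j\ne*.
\end{equation}
\end{lemma}

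\begin{proof}
Let $W=2M^3$, so that $|w_j|\le W$. Put $\eta=\mu/4W^2$ and $\beta=\eta\mu/4$. For $(y,u)\in\Delta\times U$, write $w(y)=\sum_jy_jw_j$ and define
$$
H(y,u)=\big(G(u)+|u|^2\big)-|u-\eta w(y)|^2-\eta\sum_jy_j|w_j|^2 .
$$
This function is concave, and its oscillation on $\Delta\times U$ is at most $M^{O(1)}$.

\smallskip
\emph{Step 1: $H$ prefers the vertex $*$.} By \eqref{eq:strong} and the inequality $2\eta\langle u-u^*,w(y)\rangle\le|u-u^*|^2+\eta^2|w(y)|^2$,
$$
H(y,u)\le G(u^*)+\eta|u^*|^2-\eta\sum_jy_j|u^*-w_j|^2 .
$$
At the vertex $e_*$ of $\Delta$ we have
$$
H^*:=H(e_*,u^*)=G(u^*)+\eta|u^*|^2-\eta|u^*-w_*|^2-\eta^2|w_*|^2 .
$$
So \eqref{eq:margin} gives
\begin{equation}\label{eq:gap}
H(y,u)\le H^*+\eta^2W^2-\eta\mu/2=H^*-\beta\qquad\text{whenever }y_*\le1/2 .
\end{equation}

\smallskip
\emph{Step 2: $e^H$ is nearly the volume of a fiber.} We construct $M^{O(1)}$ linear inequalities in the variables $(y,u,\zeta)$, where $\zeta\in\R^d$ and $d\le M^{O(1)}$. For each $(y,u)\in\Delta\times U$ they will define a polytope $Z(y,u)\subset\R^d$ such that
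\begin{equation}\label{eq:fiber}
\big|\log\vol Z(y,u)-H(y,u)-\kappa\big|\le\beta/8,
\end{equation}
with $\kappa$ independent of $(y,u)$. Note that the bounds on $d$ and on the number of inequalities do not involve $\ell$.

For $z=c_i+\Pi_iu$, the number $e^{F(\tau_i,z)}$ is a constant multiple of $\int e^{-V(x)-|x-z|^2/2\tau_i}dx$. It is at least $\exp(-M^{O(1)})$ by Lemma \ref{lem:F}(2). Since $V\ge0$, the contribution to it from outside the cube $[-X,X]^n$, where $X>|z|$, is at most $2n\exp(-(X-|z|)^2/2\tau_i)$. We can therefore restrict all $\nu$ integrals to a cube with $X=M^{O(1)}$, changing $H$ by at most $\beta/24$.

By Gaussian elimination, $q(u)-|u|^2$ is a non-negative rational combination of at most $D$ squares of rational linear forms. After the restriction, $e^{H}$ is thus a constant multiple of
$$
\int_{[-X,X]^{n\nu}}\exp\Big(-\sum_\alpha\phi_\alpha(y,u,x)\Big)dx .
$$
There are $M^{O(1)}$ functions $\phi_\alpha$, and their values on the domain lie in $[0,M^{O(1)}]$. Each is a copy of $V$, or the affine function $\eta\sum_jy_j|w_j|^2$, or a non-negative multiple of the square of an affine function. Replace each square by the maximum of $M^{O(1)}$ of its tangents, equally spaced over its range and including the zero tangent. This changes the sum by at most $\beta/24$. Now every $\phi_\alpha$ is a non-negative maximum of $M^{O(1)}$ affine functions.

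For an integer $p\ge2\max\phi_\alpha$, the cube
$$
\{v\in\R^p:\ 0\le v_a\le1-\phi_\alpha(y,u,x)/p\ \text{ for all }a\}
$$
is described by inequalities that are linear in $(y,u,x,v)$. The logarithm of its volume differs from $-\phi_\alpha$ by at most $\phi_\alpha^2/p$. With $p=M^{O(1)}$, these errors add up to at most $\beta/24$. Let $\zeta$ consist of $x\in[-X,X]^{n\nu}$ and one such vector $v$ for each $\alpha$. Fubini's theorem gives \eqref{eq:fiber}.

\smallskip
\emph{Step 3: repeating the fiber.} Regard $\Delta$ as a subset of $\R^{\ell-1}$, and for an integer $r$ set
$$
K=\{(y,u,\zeta_1,\dots,\zeta_r):\ (y,u)\in\Delta\times U,\ \ \zeta_1,\dots,\zeta_r\in Z(y,u)\}.
$$
Under the uniform measure on $K$, the density of $(y,u)$ is proportional to $(\vol Z(y,u))^r$. Choose $\lambda=M^{-O(1)}$ so that $\lambda$ times the oscillation of $H$ is at most $\beta/4$. By concavity, $H\ge H^*-\beta/4$ on the homothetic copy of $\Delta\times U$ with center $(e_*,u^*)$ and ratio $\lambda$. Comparing with \eqref{eq:gap} and using \eqref{eq:fiber}, we find
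$$
\frac{\vol(K\cap\{y_*\le1/2\})}{\vol(K)}\le\lambda^{-(k+D)}e^{-r\beta/2}.
$$
This is at most $1/2$ for a suitable $r=kM^{O(1)}$, which we choose without knowing $*$. Then the center of mass of $K$ has $y_*\ge1/4$.

Both the dimension of $K$ and the number $m_K$ of its inequalities are at most $kM^{O(1)}$. The polytope $K\times[0,1]^{m_K}$ has $3m_K$ inequalities, and its dimension $N$ satisfies $m_K\le N\le kQ$ if $C_2$ is large enough. We ask the oracle for an $R$-center of it, and keep the indices $j$ for which the answer has $y_j\ge1/(4R)$.
\end{proof}

We may assume that $C_2\ge8$, so that $M^{C_2}\ge20M^3$.

\begin{prop}\label{prop:list}
Let $G$ be admissible of size $M$, where $M^{C_2}\le Q$. Using the oracle, we can compute a list of at most $k$ points of $U$, one of which is within $1/M$ of $u^*$ in every coordinate. The time is polynomial in $k$ and the length of the description of $G$.
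\end{prop}

\begin{proof}
Consider the $D+1$ grids
$$
M^{-1}\Big(\mathbb Z+\frac{s}{D+1}\Big),\qquad s=0,\dots,D.
$$
The midpoints between consecutive points of these grids, taken together, form a progression with difference $1/(M(D+1))$. So a real number is at distance less than $1/(2M(D+1))$ from the midpoints of at most one grid. Hence there is a grid whose midpoints are at least this far from all $D$ coordinates of $u^*$. In that grid, let $b$ be the point nearest to a coordinate $x$ of $u^*$, and let $b'$ be any other point. Then
\begin{equation}\label{eq:gridmargin}
(x-b')^2-(x-b)^2=2|b'-b|\,\Big|x-\frac{b+b'}2\Big|\ge\frac1{M^2(D+1)}\ge\mu .
\end{equation}

We run the following procedure for each grid. Start with the list $\{0\}$. At step $i=1,\dots,D$, replace the $i$-th coordinate of each listed point by each of the at most $5M^3$ grid points in $[-2M^2,2M^2]$. This produces at most $20RM^3\le k$ distinct points. Use Lemma \ref{lem:select} to retain at most $4R$ of them.

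For the good grid, consider the point whose first $i$ coordinates are those of $u^*$ rounded to the grid, and whose other coordinates are zero. By \eqref{eq:gridmargin} it satisfies \eqref{eq:margin} at step $i$. By induction it is retained at every step. The union of the final lists has at most $4R(D+1)\le k$ points.
\end{proof}

\subsection{A trajectory as a maximizer}

We now fix the parameters. Let $\Lambda=\lceil20(n+2)/\eps\rceil$ and $\tau_+=\lceil10\rho^2/\eps\rceil$. Let $\tau_-$ be the largest negative power of $4$ with $\Lambda\sqrt{n\tau_-}+\Lambda^2\tau_-\le\eps/10$. The step size $h\le\tau_-$ is a negative power of $4$. It will be chosen in Section \ref{sec:finish}, with $1/h\le(m/\eps)^{O(1)}$. Put
$$
T=\tau_+/h,\qquad t_0=\tau_-/h,\qquad F_t=F(th,\cdot),
$$
and let $L\le M_0^{O(1)}$ be an integer with $L\ge16\Lambda^2h^{-2}\log(2k^2)$.

Every admissible function used below has size $M_0^{O(1)}$, with an exponent that does not depend on $C_0$. We choose $C_0$ last, so that Proposition \ref{prop:list} applies to all of them.

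An \emph{ensemble} is a tuple $c=(c^1,\dots,c^L)$ of points in $\R^n$. For a function $f$ on $\R^n$ we write $\overline f(c)=\frac1L\sum_if(c^i)$. Time runs downwards from $T$ to $t_0$. Given ensembles of sign vectors $\xi_s=(\xi_s^1,\dots,\xi_s^L)$ with $\xi_s^i\in\{\pm1\}^n$, define the \emph{true trajectory} by
\begin{equation}\label{eq:traj}
z_T=0,\qquad z_{s-1}^i=z_s^i+h\nabla F_s(z_s^i)+\sqrt h\,\xi_s^i .
\end{equation}
Following \eqref{eq:traj} with a new list at each step would multiply the number of guesses at each step. The next proposition avoids this.

\begin{prop}\label{prop:traj}
Let $t_0\le t<T$, and suppose that $\xi_T,\dots,\xi_{t+1}$ are given. Using the oracle, we can compute a list $\mathcal L_t$ of at most $k$ ensembles, with entries bounded by $M_0^{O(1)}$, such that some $c\in\mathcal L_t$ satisfies $|c^i-z_t^i|\le h^2$ for all $i$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the space of sequences of ensembles $v=(v_s)_{t\le s\le T}$, with the Hilbert norm
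$$
\|v\|^2=\sum_s s^{19}\sum_i|v_s^i|^2 .
$$
Put $b_s=\sqrt h\sum_{s'>s}\xi_{s'}$, and define
$$
\Phi(v)=\sum_s h\,s^{20}\sum_iF_s(b_s^i+v_s^i),\qquad (Sp)_s=\sum_{s'>s}\frac{p_{s'}}{s'} .
$$
The gradient of $\Phi$ in $\mathcal H$ has entries $sh\,\nabla F_s(b_s^i+v_s^i)$. By Lemma \ref{lem:F}(3), it is $1$-Lipschitz, and its norm is at most $\Gamma:=\tau_+\Lambda T^{10}L$. In this notation, \eqref{eq:traj} says that $v^*=(z_s-b_s)_s$ satisfies
\begin{equation}\label{eq:fixed}
v^*=Sp^*,\qquad p^*=\nabla\Phi(v^*).
\end{equation}
The Cauchy--Schwarz inequality gives
$$
|(Sp)_s|^2\le\Big(\sum_{s'>s}s'^{-11}\Big)\sum_{s'>s}s'^{\,9}|p_{s'}|^2\le\frac{s^{-10}}{10}\sum_{s'>s}s'^{\,9}|p_{s'}|^2 .
$$
Multiply by $s^{19}$, sum over $s$, and use $\sum_{s<s'}s^9\le s'^{\,10}/10$. It follows that $\|S\|\le1/10$.

If $S$ were self-adjoint and positive definite, then \eqref{eq:fixed} would be the optimality condition of a concave function. We remove the asymmetry by coupling logarithmically many copies of the equation. With $S^*$ the adjoint in $\mathcal H$, let
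$$
A=\frac{256}{255}\Big(S-\frac1{16}S^*\Big)-\frac{16}{85}I .
$$
Then
\begin{equation}\label{eq:A}
A+\frac15I+\frac1{16}A^*=S,\qquad\|A\|\le\frac{16}{150}+\frac{16}{85}<\frac3{10}.
\end{equation}
Let $J$ be the least positive integer with $2^{-J}\Gamma\le h^2/2$. Give the space of tuples $p=(p^0,\dots,p^{2J})$ of elements of $\mathcal H$ the inner product $[p,p']=\sum_j16^{-j}\langle p^j,p'^j\rangle_{\mathcal H}$. Define
$$
(\mathcal Tp)^j=Ap^{j-1}+\frac15p^j+\frac1{16}A^*p^{j+1},\qquad p^{-1}=p^{2J+1}=0 .
$$
The operator $\mathcal T$ is self-adjoint for this inner product. Moreover,
$$
\Big|[\mathcal Tp,p]-\frac15[p,p]\Big|
=2\Big|\sum_j16^{-j}\langle Ap^{j-1},p^j\rangle_{\mathcal H}\Big|
\le\frac{\|A\|}2[p,p].
$$
So the spectrum of $\mathcal T$ lies in $[1/20,7/20]$. Consider
$$
G(u)=\frac{16^{2J}}h\Big(\sum_{j=0}^{2J}16^{-j}\Phi(u^j)-\frac12[\mathcal T^{-1}u,u]\Big).
$$
Each term $F_s$ occurs in $G$ with the integer multiplicity $16^{2J-j}s^{20}$. The quadratic form is rational, and lies between $|u|^2$ and $10h^{-1}16^{2J}T^{19}|u|^2$. Since $2^J\le M_0^{O(1)}$, the function $G$ is admissible of size $M_0^{O(1)}$.

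Its maximizer $u$ satisfies $u=\mathcal Tp$, where $p^j=\nabla\Phi(u^j)$. Let $e_j=\|u^j-v^*\|$. From $\|p^j\|,\|p^*\|\le\Gamma$ we get $e_j\le\Gamma$ for every $j$. For $0<j<2J$, equations \eqref{eq:fixed} and \eqref{eq:A} give
$$
u^j-v^*=A(p^{j-1}-p^*)+\frac15(p^j-p^*)+\frac1{16}A^*(p^{j+1}-p^*).
$$
Since $\nabla\Phi$ is $1$-Lipschitz,
$$
e_j\le0.3\,e_{j-1}+0.2\,e_j+0.02\,e_{j+1},\qquad\text{and hence}\qquad e_j\le\tfrac12\max\{e_{j-1},e_{j+1}\}.
$$
Iterating this $J$ times from the middle index, we obtain $e_J\le2^{-J}\Gamma\le h^2/2$.

Apply Proposition \ref{prop:list} to $G$, with a size $M\ge2\sqrt n/h^2$. For each point $\tilde u$ of the resulting list, put the ensemble $b_t+\tilde u^J_t$ into $\mathcal L_t$. All weights in the norm of $\mathcal H$ are at least $1$, so one of these ensembles has the required accuracy.
\end{proof}

\subsection{Choice of the signs}

We write $O_*(x)$ for a quantity bounded by $(m/\eps)^{O(1)}x$, where the factor does not depend on $h$, $L$ or $k$. By Lemma \ref{lem:F}(3) and (4), the functions
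$$
\nabla F,\quad\nabla^2F,\quad\nabla^3F,\quad\partial_\tau\nabla F,\quad\partial_\tau^2F
$$
are $O_*(1)$ on $[\tau_-,\infty)\times\R^n$.

\begin{prop}\label{prop:signs}
Let $t_0<t\le T$, and let $\mathcal L_t$ be a list of at most $k$ ensembles with entries bounded by $M_0^{O(1)}$. Using the oracle, we can compute $\xi_t$ such that for \emph{every} $c\in\mathcal L_t$,
\begin{equation}\label{eq:fair}
\overline{F_t}(c+\sqrt h\,\xi_t)=\overline{F_t}(c)+\frac h2\,\overline{\Tr\nabla^2F_t}(c)+O_*(h^{3/2}).
\end{equation}
\end{prop}

\begin{proof}
We choose the coordinates $a=1,\dots,n$ of the sign vectors in turn. Suppose that the first $a-1$ have been chosen. For $c\in\mathcal L_t$, let $\tilde c$ be the ensemble obtained from $c$ by adding $\sqrt h\,\xi_t$ in these coordinates only. With $\theta=h\tau_-/2\Lambda$, the function
$$
u\mapsto\sum_iF_t(\tilde c^{\,i}+u^i)-\frac{|u|^2}{2\theta}
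$$
is admissible of size $M_0^{O(1)}$. Its maximizer satisfies $u^i=\theta\nabla F_t(\tilde c^{\,i}+u^i)$. Therefore
$$
\big|u^i/\theta-\nabla F_t(\tilde c^{\,i})\big|\le\theta\Lambda/\tau_-=h/2 .
$$
Apply Proposition \ref{prop:list} with a size $M\ge2/(\theta h)$. We obtain at most $k$ vectors $v\in\R^L$, one of which satisfies $|v_i-\partial_aF_t(\tilde c^{\,i})|\le h$ for all $i$. Discard the vectors outside $[-2\Lambda,2\Lambda]^L$; the correct one is not among them.

Doing this for every $c\in\mathcal L_t$ gives at most $k^2$ vectors. By Lemma \ref{lem:balance} and the choice of $L$, we can compute $\sigma\in\{\pm1\}^L$ with $|\langle\sigma,v\rangle|\le hL$ for all of them. Let $\sigma_i$ be the $a$-th coordinate of $\xi_t^i$. Then for every $c\in\mathcal L_t$,
$$
\Big|\frac1L\sum_i\sigma_i\,\partial_aF_t(\tilde c^{\,i})\Big|\le2h .
$$
By Taylor's formula, adding $\sqrt h\,\sigma_i$ to the $a$-th coordinate of each $\tilde c^{\,i}$ changes $\overline{F_t}$ by
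$$
\frac h2\,\overline{\partial_a^2F_t}(\tilde c)+O_*(h^{3/2})=\frac h2\,\overline{\partial_a^2F_t}(c)+O_*(h^{3/2}).
$$
Summing over $a$ proves \eqref{eq:fair}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduction}}\label{sec:finish}

Start with $\mathcal L_T=\{0\}$. For $t=T,\dots,t_0+1$, compute $\xi_t$ from $\mathcal L_t$ by Proposition \ref{prop:signs}. Then compute $\mathcal L_{t-1}$ from $\xi_T,\dots,\xi_t$ by Proposition \ref{prop:traj}.

Form a layered graph on these lists. For $c\in\mathcal L_t$ and $c'\in\mathcal L_{t-1}$, put $w=c'-c-\sqrt h\,\xi_t$. Join $c$ to $c'$ if $|w^i|\le2\Lambda h$ for all $i$, and give this edge the cost
$$
\operatorname{cost}(c,c')=\frac1{2hL}\sum_i|w^i|^2 .
$$
The \emph{score} of a path $c_T,\dots,c_{t_0}$ is $-\overline V(c_{t_0})$ minus the sum of its costs. Dynamic programming finds the largest score $\Theta$ in polynomial time. We claim that $\Theta$ is close to $F_T(0)$.

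For any edge, Taylor's formula and Lemma \ref{lem:F}(4) give
\begin{align*}
F_{t-1}(c'^{\,i})={}&F_t(c^i+\sqrt h\,\xi_t^i)+\langle\nabla F_t(c^i),w^i\rangle\\
&-\frac h2\Big(\Tr\nabla^2F_t(c^i)+|\nabla F_t(c^i)|^2\Big)+O_*(h^{3/2}).
\end{align*}
Average over $i$ and use \eqref{eq:fair}. The traces cancel, and completing the square yields
\begin{equation}\label{eq:edge}
\begin{split}
\overline{F_{t-1}}(c')-\operatorname{cost}(c,c')={}&\overline{F_t}(c)-\frac1{2hL}\sum_i\big|w^i-h\nabla F_t(c^i)\big|^2\\
&+O_*(h^{3/2}).
\end{split}
\end{equation}
A path has at most $\tau_+/h$ edges. Also, $|F_{t_0}+V|\le\eps/10$ by Lemma \ref{lem:F}(2). Summing \eqref{eq:edge}, we see that every path has score at most
$$
F_T(0)+\eps/10+O_*(\sqrt h).
$$

For the reverse bound, choose $c_t\in\mathcal L_t$ with $|c_t^i-z_t^i|\le h^2$ for all $i$, where $z_t$ is the true trajectory for the signs we have computed. The map $h\nabla F_t$ is $1$-Lipschitz. So \eqref{eq:traj} shows that consecutive ensembles satisfy
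$$
|w^i-h\nabla F_t(c_t^i)|\le3h^2 .
$$
In particular $|w^i|\le2\Lambda h$, and these ensembles form a path. By \eqref{eq:edge}, its score is at least $F_T(0)-\eps/10-O_*(\sqrt h)$.

Now fix $h$ so that both terms $O_*(\sqrt h)$ are at most $\eps/10$. This is possible with $1/h\le(m/\eps)^{O(1)}$. Then $|\Theta-F_T(0)|\le\eps/5$, and Lemma \ref{lem:F}(1) gives
$$
\Big|\log\vol(P)-\frac n2\log(2\pi\tau_+)-\Theta\Big|\le\frac{2\eps}5 .
$$
The algorithm outputs a rational approximation of $(2\pi\tau_+)^{n/2}e^\Theta$ whose logarithm is accurate to $\eps/10$. This is within a factor $1\pm\eps$ of $\vol(P)$.

It remains to check the running time. Since $Q\le k$, all sizes are at most $k$. Each list consists of grid points and is computed afresh from the signs, so encoding lengths do not accumulate. The answers of the oracle enter only through the sets of retained indices. Hence the running time and the lengths of the queries are polynomial in $k$ and the input length. \qed

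\section{The relation between the five tasks}

\begin{lemma}\label{lem:center}
The center $z$ of an $R$-rounding of $P$ is a $2(R+1)$-center of $P$.
\end{lemma}

\begin{proof}
Let $s$ be a non-constant affine function that is non-negative on $P$. The ellipsoid is symmetric about $z$, so $|s-s(z)|\le s(z)$ on it. Hence $s\le t:=(R+1)s(z)$ on its dilation by $R$. Let $X$ be uniformly distributed in $P$. The function $f(x)=\mathbb P(s(X)>x)$ is log-concave, with $f(0)=1$ and $f(t)\le1/2$. Therefore $f(jt)\le2^{-j}$ for all $j\in\mathbb N$, and
$$
s(x_P)=\int_0^\infty f(x)\,dx\le2t. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show that an algorithm for each task gives one for the next, in the order (5), (4), (3), (2), (1), (5).

\smallskip
\emph{From (5) to (4).} Assume \eqref{eq:normal}. By \eqref{eq:kls}, $\Sigma_P\succeq(n+1)^{-2}I_n$. So it suffices to find all first and second moments with additive error $\eps/(2n)^{O(1)}$. Taking $\rho$ to be an integer, the polytope
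$$
\{(x,s,s'):\ x\in P,\ 0\le s\le2\rho+x_i,\ 0\le s'\le2\rho+x_j\}
$$
has volume $\int_P(2\rho+x_i)(2\rho+x_j)\,dx$. Omitting $s'$ gives $\int_P(2\rho+x_i)\,dx$. We compute these volumes and $\vol(P)$ with relative error $\eps/(2n)^{O(1)}$, and take ratios.

\smallskip
\emph{From (4) to (3).} Take $\eps=1/100$ and $\mathcal E=\hat x+0.9\,\hat\Sigma^{1/2}B_2^n$. By \eqref{eq:kls}, $\mathcal E\subset P$. By Markov's inequality, at least half of the volume of $P$ lies in $x_P+\sqrt{2n}\,\Sigma_P^{1/2}B_2^n$. This set is contained in the dilation of $\mathcal E$ by
$$
\frac{\sqrt{2n}+0.01}{0.9\sqrt{0.99}}\le2\sqrt n .
$$

\smallskip
\emph{From (3) to (2) to (1).} The first step holds because $\delta\le1/2$. The second is Lemma \ref{lem:center}.

\smallskip
\emph{From (1) to (5).} Suppose that a $CN^{1-\delta}$-center can be found in dimension $N$. This provides the oracle of Theorem \ref{thm:reduction} as soon as $C(kQ)^{1-\delta}\le k/Q$. It is enough that
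$$
k^\delta\ge C\,\lceil m\eps^{-1}\log k\rceil^{2C_0}.
$$
This holds for some $k\le C'(m/\eps)^{4C_0/\delta}$, where $C'$ depends only on $C$ and $\delta$. The resulting algorithm runs in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $C_1=4C_0$. In dimensions $N\le kQ$, the assumed algorithm returns a $C_a\,kQ/\log^ak$-center, for a constant $C_a$. Theorem \ref{thm:reduction} therefore applies when $\log^ak\ge C_aQ^2$. Since $a-2C_0\ge a/2$, this holds for some $k$ with $\log k=O((m/\eps)^{4C_0/a})$. The running time is polynomial in $k$ and the input length.
\end{proof}

\end{document}
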